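# K-orbits with the most reduced words

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbits of $GL_p(\mathbb C)\times GL_q(\mathbb C)$ on the flag variety of $\mathbb C^n$, $n=p+q$, are indexed by clans. Burks and Pawlowski asked which clans have the most reduced words and conjectured a limit shape for them. We prove their conjecture in a much sharper form: the plus signs of every such clan follow the zeros of a Krawtchouk polynomial with discrepancy $O(\log^2 n)$, uniformly in $p$ and $q$. We also obtain the limit shapes for $p=o(n)$, solve the problem exactly for $|p-q|\le 1$, and show that these clans are locally Sturmian outside a polylogarithmic number of positions.

**Keywords.** Clans, weak order, reduced words, Krawtchouk polynomials, balanced words

**MSC.** 14M15, 14M27, 05A16, 33C45

## 1. Introduction

Fix positive integers $p\le q$ with $n=p+q\ge 3$. The group $K=GL_p(\mathbb C)\times GL_q(\mathbb C)$ has finitely many orbits on the variety of complete flags in $\mathbb C^n$. They are indexed by $(p,q)$-clans and carry the weak order of Richardson and Springer [RS]. A *reduced word* of a clan $\gamma$ is the sequence of labels along a path in this order from $\gamma$ to the dense orbit. By a theorem of Brion [Br], these words determine the Schubert expansion of the class of the orbit closure.

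Write $\mathcal R(\gamma)$ for the set of reduced words of $\gamma$. We call $\gamma$ *optimal* if it maximizes $|\mathcal R(\gamma)|$ among all $(p,q)$-clans. For permutations the analogous problem is solved by the longest element. For clans there are $\binom np$ candidates, namely the closed orbits, which correspond to the words with $p$ plus signs and $q$ minus signs.

**Example 1.1.** For $p=q=2$, the clans
$${+}{+}{-}{-},\quad {+}{-}{+}{-},\quad {+}{-}{-}{+},\quad {-}{+}{+}{-},\quad {-}{+}{-}{+},\quad {-}{-}{+}{+}$$
have $2,8,6,6,8,2$ reduced words. For $(p,q)=(2,4)$ the only optimal clan is ${-}{+}{-}{-}{+}{-}$, which has $630$.

Burks and Pawlowski [BP] found a product formula for the number of reduced words of a closed orbit and raised the problem of describing the optimal clans. Guided by work of Pittel and Romik [PR] on random rectangular tableaux, they conjectured a limiting density for the plus signs. Marberg and Pawlowski [MP] have since extended the enumerative theory to all classical symmetric pairs. We address three questions.

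(A) How are the plus signs of an optimal clan distributed when $n$ is large?

(B) How accurately can they be located for given $p$ and $q$?

(C) What patterns do nearby signs form?

For $0<\alpha\le \frac12$ and $0\le t\le1$, set
$$
\rho_\alpha(t)=\frac1\pi\arccos\frac{1-2\alpha}{2\sqrt{t(1-t)}}\qquad\text{if }\ \left|t-\tfrac12\right|<\sqrt{\alpha(1-\alpha)},
$$
and $\rho_\alpha(t)=0$ otherwise. Throughout, $y_1<\dots<y_p$ denote the positions of the plus signs in an arbitrary optimal $(p,q)$-clan. Our first theorem answers Question (A). Its first part is the Burks–Pawlowski conjecture, written in terms of $\alpha=\lim p/n$.

**Theorem 1** (See Corollary 3.5 below). *Let $n\to\infty$.*

1. *If $p/n\to\alpha>0$, the empirical distribution of the $y_i/n$ converges weakly to $\alpha^{-1}\rho_\alpha(t)\,dt$.*
2. *If $p\to\infty$ and $p/n\to0$, the empirical distribution of the $(2y_i-n-1)/\sqrt{np}$ converges weakly to the semicircle law on $[-2,2]$.*
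3. *If $p$ is fixed, $(2y_i-n-1)/\sqrt n$ converges to the $i$th zero of the Hermite polynomial $He_p$.*

This is a consequence of our answer to Question (B). Let $x_1<\dots<x_p$ be the zeros of the orthogonal polynomial of degree $p$ for the weight $\binom{n-1}{x-1}$ on $[n]=\{1,\dots,n\}$.

**Theorem 2** (See Theorems 3.2 and 3.3 below). *There is an absolute constant $C$ such that, for all real $x$,*
$$\bigl|\#\{i: y_i\le x\}-\#\{i:x_i\le x\}\bigr|\le C\log^2 n.$$
*If $q\ge p+2$, then also $|y_i-x_i|<p$ for every $i$.*

A *factor* of a word is a block of consecutive letters. A word in $+$ and $-$ is *balanced* if the numbers of plus signs in any two factors of equal length differ by at most one. The finite balanced words are exactly the factors of Sturmian words. Our last theorem concerns Question (C).

**Theorem 3** (See Proposition 4.2 and Theorem 4.5 below). *If $q\le p+1$, the optimal clans are exactly those whose signs alternate. For arbitrary $p,q$ and every $L$, at most $CL^6\log^3n$ of the factors of length $L$ in an optimal clan, counted by position, fail to be balanced.*

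The product formula identifies optimal clans with weighted Fekete sets in $[n]$. The macroscopic behavior of such sets belongs to the constrained potential theory of Rakhmanov [Ra] and Dragnev and Saff [DS], which offers another route to Theorem 1(1); see also [Jo] for the corresponding random model. Theorems 2 and 3 concern much finer scales. The passage from a two-sided potential estimate to a discrepancy bound follows an idea of Blatt [Bl] and Totik [To]. That convex repulsion on a lattice favors balanced configurations was discovered in the translation-invariant setting by Hubbard [Hu] and by Pokrovsky and Uimin [PU]. In our setting the interaction is not summable and the density varies with position. We do not obtain a closed formula for the optimal clan when $q\ge p+2$.

Section 2 collects what we need about clans and Krawtchouk polynomials. Theorems 1 and 2 are proved in Section 3, and Theorem 3 in Section 4.

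## 2. Notation and preliminaries

The letter $C$ denotes an absolute constant that may change from line to line. For a finite set $A\subset\mathbb Z$, put $\Delta(A)=\prod_{a<b\text{ in }A}(b-a)$.

### 2.1. Clans and reduced words

A *$(p,q)$-clan* is a partial matching of $[n]$ whose unmatched points carry signs, with $q-p$ more minus signs than plus signs. It is *matchless* if every point carries a sign. We write $\gamma_I$ for the matchless clan whose plus signs occupy the $p$-subset $I\subset[n]$.

Let $\mathcal O_\gamma$ be the $K$-orbit indexed by $\gamma$, and let $\pi_i$ be the map that forgets the $i$-dimensional member of a flag. The weak order graph has an edge $\gamma\to\delta$ labeled $i$ if $\delta\neq\gamma$ and $\mathcal O_\delta$ is dense in $\pi_i^{-1}\pi_i(\mathcal O_\gamma)$. We use the following standard facts [RS, Ya].

- Every clan has a directed path to the clan of the dense orbit.
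- The clans without incoming edges are the matchless clans.
- A matchless clan has an outgoing edge labeled $i$ exactly when its signs at $i$ and $i+1$ differ. This edge erases the two signs and matches $i$ with $i+1$.

**Theorem 2.1** (Burks–Pawlowski [BP]). *For every $p$-subset $I\subset[n]$,*
$$|\mathcal R(\gamma_I)|=(pq)!\prod_{i\in I,\ j\in[n]\setminus I}\frac1{|i-j|}.$$

Define
$$w(x)=\binom{n-1}{x-1},\qquad F(I)=\Delta(I)^2\prod_{y\in I}w(y).$$

**Lemma 2.2.** *The optimal clans are the $\gamma_I$ for which $I$ maximizes $F$ among the $p$-subsets of $[n]$.*

*Proof.* Suppose $\gamma$ is not matchless. Choose a path $\gamma_0\to\gamma_1\to\dots\to\gamma$ with $\gamma_0$ matchless, and let $i$ be its first label. Then $|\mathcal R(\gamma_1)|\ge|\mathcal R(\gamma)|$. Exchanging the signs of $\gamma_0$ at $i$ and $i+1$ gives a second matchless clan with an edge to $\gamma_1$. Since $n\ge3$, one of these two clans has another pair of adjacent opposite signs, and hence strictly more reduced words than $\gamma_1$. So $\gamma$ is not optimal.

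For $i\in[n]$ we have $\prod_{j\in[n]\setminus\{i\}}|i-j|=(n-1)!/w(i)$. Theorem 2.1 therefore gives $|\mathcal R(\gamma_I)|=(pq)!\,F(I)/(n-1)!^{\,p}$. ∎

### 2.2. Krawtchouk polynomials

For a real polynomial $Q$, let $\|Q\|^2=\sum_{x\in[n]}w(x)Q(x)^2$. Let $Q_0,\dots,Q_{n-1}$ be the corresponding monic orthogonal polynomials. Thus $Q_k$ has the least norm among monic polynomials of degree $k$. These are shifted Krawtchouk polynomials with parameter $\frac12$, and by [KLS, §9.11] they satisfy
$$Q_{k+1}(x)=\left(x-\tfrac{n+1}2\right)Q_k(x)-\tfrac{k(n-k)}4\,Q_{k-1}(x),\tag{2.1}$$
$$(n-x)Q_k(x+1)+(x-1)Q_k(x-1)=(n-1-2k)Q_k(x).\tag{2.2}$$

The zeros $x_1<\dots<x_p$ of $Q_p$ lie in $(1,n)$ and are symmetric about $\frac{n+1}{2}$. There is an integer strictly between any two of them [Sz, §3.41]. By (2.1), the numbers $2x_i-n-1$ are the eigenvalues of the symmetric tridiagonal $p\times p$ matrix $J_{p,n}$ with zero diagonal and off-diagonal entries $\sqrt{k(n-k)}$, $1\le k<p$.

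The next fact is known (see [CS]). We include a short proof.

**Lemma 2.3.** *If $q\ge p+2$, then $x_{i+1}-x_i>2$ for $1\le i<p$.*

*Proof.* Replace $n$ by a real parameter $\nu\ge n$ in (2.1). The identity (2.2) for $k=p$ remains true, since both sides are polynomial in $\nu$. The off-diagonal entries of $J_{p,\nu}$ are positive, so the zeros of $Q_p$ are real, simple and continuous in $\nu$. As $\nu\to\infty$, the matrix $J_{p,\nu}/\sqrt\nu$ tends to a matrix with simple spectrum. Hence the smallest gap between zeros tends to infinity.

If the lemma failed, then for some $\nu\ge n$ there would be consecutive zeros $a$ and $a+2$. Taking $x=a+1$ in (2.2) gives $(\nu-1-2p)Q_p(a+1)=0$. Neither factor vanishes. ∎

## 3. Optimal clans and Krawtchouk zeros

From now on $I=\{y_1<\dots<y_p\}$ maximizes $F$, and $P(z)=\prod_{i}(z-y_i)$. We first show that $P$ and $Q_p$ have comparable size away from the real axis.

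**Proposition 3.1.** *If $\operatorname{Im}z\ge\frac12$, then $n^{-5}\le|P(z)/Q_p(z)|\le n^5$.*

*Proof.* Let $y\in I$ and $x\in[n]\setminus I$. Replacing $y$ by $x$ multiplies $F(I)$ by
$$\frac{w(x)P(x)^2}{(x-y)^2\,w(y)P'(y)^2},$$
so this number is at most $1$. Summing over $x$ gives $\|P\|^2\le n^3w(y)P'(y)^2$. Hence every real polynomial $Q$ satisfies
$$\left|\frac{Q(y)}{P'(y)}\right|\le n^{3/2}\,\frac{\|Q\|}{\|P\|}\qquad(y\in I).\tag{3.1}$$

Apply this to the partial fraction expansion
$$\frac{Q_p(z)}{P(z)}=1+\sum_{y\in I}\frac{Q_p(y)}{P'(y)(z-y)}.$$
Since $\|Q_p\|\le\|P\|$, we obtain $|Q_p(z)/P(z)|\le1+2n^{5/2}\le n^5$.

For the other inequality, comparing leading coefficients in the Lagrange interpolation formula gives $\sum_{y\in I}Q_{p-1}(y)/P'(y)=1$. By (3.1),
$$\|P\|\le n^{5/2}\|Q_{p-1}\|.\tag{3.2}$$
The polynomials $R_j=Q_p/(z-x_j)$ are monic of degree $p-1$, so $\|R_j\|\ge\|Q_{p-1}\|$. They are pairwise orthogonal, because for $j\ne k$ the product $R_jR_k$ is $Q_p$ times a polynomial of degree $p-2$. Write $P-Q_p=\sum_ja_jR_j$. As $P-Q_p$ is orthogonal to $Q_p$,
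$$\|Q_{p-1}\|^2\sum_ja_j^2\le\|P-Q_p\|^2\le\|P\|^2.$$
By (3.2) and the Cauchy–Schwarz inequality, $\sum_j|a_j|\le n^3$. Therefore
$$\left|\frac{P(z)}{Q_p(z)}\right|=\Bigl|1+\sum_j\frac{a_j}{z-x_j}\Bigr|\le1+2n^3\le n^5.\qquad∎$$

**Theorem 3.2.** *For all real $x$ we have $\bigl|\#\{j:y_j\le x\}-\#\{j:x_j\le x\}\bigr|\le C\log^2n$.*

*Proof.* We may assume $1\le x\le n$. Using the principal branch of the logarithm, define on the upper half-plane
$$g(z)=\sum_{j=1}^p\bigl(\log(z-y_j)-\log(z-x_j)\bigr).$$
Proposition 3.1 says that $|\operatorname{Re}g|\le5\log n$ when $\operatorname{Im}z\ge\frac12$. For $s\ge1$, this region contains the circle of radius $r=s/2$ about $z=x+\mathrm is$. The formula
$$g'(z)=\frac1{\pi r}\int_0^{2\pi}\operatorname{Re}g(z+re^{\mathrm i\theta})\,e^{-\mathrm i\theta}\,d\theta$$
then gives $|g'(x+\mathrm is)|\le20(\log n)/s$. We also have $|g(x+\mathrm in^2)|\le n^{-2}\sum_j|y_j-x_j|\le1$. Integrating over $1\le s\le n^2$ yields
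$$|\operatorname{Im}g(x+\mathrm i)|\le1+40\log^2n.\tag{3.3}$$

For real $a$, the argument of $x+\mathrm i-a$ differs from $\pi\cdot\mathbf 1[a>x]$ by at most $\min(\pi/2,\,1/|x-a|)$. Each interval $[m,m+1)$ with $m\in\mathbb Z$ contains at most one $y_j$ and at most one $x_j$. These errors therefore sum to at most $C\log n$ as $a$ runs over the $y_j$ and the $x_j$. Thus $\operatorname{Im}g(x+\mathrm i)$ is within $C\log n$ of
$$\pi\bigl(\#\{j:y_j>x\}-\#\{j:x_j>x\}\bigr),$$
and (3.3) completes the proof. ∎

Theorem 3.2 gives no information when $p$ is very small. To cover that range we move several plus signs at once.

**Theorem 3.3.** *If $q\ge p+2$, then $|y_i-x_i|<p$ for all $i$.*

*Proof.* Put $u_i=y_i-x_i$. The reflection $x\mapsto n+1-x$ preserves $F$ and the zero set of $Q_p$, so it suffices to rule out $\max_iu_i\ge p$.

Suppose this inequality holds. List the $u_i$ in decreasing order, stopping just before the first drop of size at least $1$, or at the end if there is no such drop. The listed indices form a nonempty set $S$ with
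$$u_i\ge1\quad(i\in S),\qquad u_i-u_j\ge1\quad(i\in S,\ j\notin S).$$

Write $d_{ij}=y_i-y_j$ and $e_{ij}=x_i-x_j$. These have the same sign, and $|e_{ij}|>2$ for $i\ne j$ by Lemma 2.3. For $i\in S$ and $j\notin S$ we have $d_{ij}\ge e_{ij}+1$, and in particular $d_{ij}\ne1$. Also $y_i-1\ge x_i>1$ for $i\in S$. Lowering $y_i$ by one for every $i\in S$ therefore gives a $p$-subset $I'\subset[n]$, and
$$\frac{F(I')}{F(I)}=\prod_{i\in S}\Biggl(\frac{y_i-1}{n-y_i+1}\prod_{j\notin S}\Bigl(1-\frac1{d_{ij}}\Bigr)^2\Biggr).$$

The function $1-1/s$ is positive and increasing on both $(-\infty,0)$ and $(1,\infty)$. Hence, for $i\in S$ and $j\notin S$,
$$\Bigl(1-\frac1{d_{ij}}\Bigr)^2\ge\Bigl(1-\frac1{e_{ij}}\Bigr)\Bigl(1-\frac1{e_{ij}+1}\Bigr)=\frac{e_{ij}-1}{e_{ij}+1},
\qquad\frac{y_i-1}{n-y_i+1}>\frac{x_i-1}{n-x_i}.$$
Evaluating (2.2) with $k=p$ at $x=x_i$ shows that
$$\frac{x_i-1}{n-x_i}\prod_{j\ne i}\frac{e_{ij}-1}{e_{ij}+1}=1.$$
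Multiply these identities over $i\in S$. The factors with $i,j\in S$ cancel in pairs, and we conclude that $F(I')>F(I)$. This contradicts the choice of $I$. ∎

It remains to find the limiting distribution of the $x_i$. The following standard lemma is a special case of [KVA].

**Lemma 3.4.** *Consider symmetric tridiagonal $p\times p$ matrices $J$, with $p\to\infty$, that have zero diagonal and off-diagonal entries $a_1,\dots,a_{p-1}$. Suppose that $\max_k|a_k-a(k/p)|\to0$ for a continuous function $a$ on $[0,1]$. Then the empirical eigenvalue distributions converge weakly to the law of $2a(U)\cos\Theta$, where $U$ and $\Theta$ are independent and uniform on $[0,1]$ and $[0,\pi]$.*

*Proof.* Expand $\operatorname{tr}J^m$ as a sum over closed walks. It vanishes for odd $m$. For even $m$,
$$\frac1p\operatorname{tr}J^m\longrightarrow\binom m{m/2}\int_0^1a(s)^m\,ds.$$
These are the moments of the stated compactly supported law. ∎

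**Corollary 3.5.** *All three assertions of Theorem 1 hold.*

*Proof.* Suppose $p/n\to\alpha>0$. Apply Lemma 3.4 to $J_{p,n}/(2n)$. The empirical distribution of the $x_i/n$ converges to the law of $\frac12+\sqrt{u(1-u)}\cos\Theta$, with $u$ uniform on $[0,\alpha]$. Since
$$u(1-u)-(t-\tfrac12)^2=t(1-t)-(\tfrac12-u)^2,$$
the density of this law at $t$ is
$$\frac1{\pi\alpha}\int\frac{du}{\sqrt{t(1-t)-(\frac12-u)^2}}=\frac{\rho_\alpha(t)}\alpha.$$
Here the integral is over those $u\in[0,\alpha]$ for which the radicand is positive. By Theorem 3.2, the $y_i/n$ have the same limiting distribution.

Suppose $p\to\infty$ and $p/n\to0$. Lemma 3.4 applies to $J_{p,n}/\sqrt{np}$ with $a(s)=\sqrt s$. The variable $2\sqrt U\cos\Theta$ is distributed as one coordinate of a uniform point in the disk of radius $2$, so it has the semicircle law. By Theorem 3.3, $|y_i-x_i|<p=o(\sqrt{np})$, which proves (2).

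Finally, fix $p$. Then $J_{p,n}/\sqrt n$ tends to the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt k$. Its characteristic polynomial is $He_p$, by the recurrence $He_{k+1}=xHe_k-kHe_{k-1}$. Theorem 3.3 now gives (3). ∎

## 4. Windows and balanced words

A *window* is a set $W\subset\mathbb Z$ of consecutive integers with $2\le|W|\le2n$. Its weight is $c_{|W|}$, where
$$c_\ell=\log\frac{\ell^2}{\ell^2-1}\quad(2\le\ell<2n),\qquad c_{2n}=\log\frac{2n}{2n-1}.$$
Note that $c_\ell\ge\ell^{-2}$.

**Lemma 4.1.** *If $i,j$ are integers with $1\le|i-j|\le2n$, then*
$$\log\frac{2n}{|i-j|}=\sum_{W\ni i,j}c_{|W|}.$$

*Proof.* With $d=|i-j|$, the right side is $\sum_{\ell>d}(\ell-d)c_\ell$. Both sides vanish at $d=2n$. When $d$ is replaced by $d+1$, both decrease by $\sum_{\ell>d}c_\ell=\log\frac{d+1}d$. ∎

**Proposition 4.2.** *If $q\le p+1$, the optimal clans are exactly the alternating ones. Each has*
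$$\lfloor n^2/4\rfloor!\Big/\prod_{d<n,\ d\text{ odd}}d^{\,n-d}$$
*reduced words.*

*Proof.* Let $A\subset[n]$ have size $p$ and put $B=[n]\setminus A$. By Theorem 2.1 and Lemma 4.1, $\log|\mathcal R(\gamma_A)|$ equals
$$\sum_Wc_{|W|}\,|A\cap W|\,|B\cap W|$$
up to a constant independent of $A$. The sum $|A\cap W|+|B\cap W|$ does not depend on $A$, so the product is largest when its two factors differ by at most one. An alternating word achieves this for every window. Any other word fails for some window of size two. In an alternating word, two signs differ exactly when their distance is odd, which gives the formula. ∎

This number also counts the involution words of the longest element of the symmetric group $S_n$; see [HMP] and [MP, Theorem A].

For the next two lemmas assume $q\ge p+2$. Set $V(x)=-\log w(x)$ for $x\in[n]$, and $V(x)=0$ for all other integers. For any $p$-subset $A\subset\mathbb Z$, define
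$$\mathcal E(A)=-2\log\Delta(A)+\sum_{a\in A}V(a).$$
Thus $I$ minimizes $\mathcal E$ among the $p$-subsets of $[n]$.

The difference $V(x+1)-V(x)$ increases from $-\log(n-1)$ to $\log(n-1)$ as $x$ runs from $1$ to $n-1$, and it vanishes elsewhere. So it is bounded by $\log n$ and has total variation at most $4\log n$. A second difference of step $b$ is a sum of $b^2$ second differences of step one. Hence
$$\mathcal E(I+b)+\mathcal E(I-b)-2\mathcal E(I)\le\sum_{x\in\mathbb Z}|V(x+b)+V(x-b)-2V(x)|\le4b^2\log n.\tag{4.1}$$

Let $E=C\log^2n$ be the bound in Theorem 3.2. Call a set *sparse* if, for every $\ell$, it contains at most $\ell/2+1+2E$ of any $\ell$ consecutive integers. By Theorem 3.2 and Lemma 2.3, the set $I$ and its translates are sparse.

**Lemma 4.3.** *Let $1\le b\le n$. If $A$ is a sparse $p$-subset of $[1,n+b]$ or of $[1-b,n]$, then*
$$\mathcal E(A)\ge\mathcal E(I)-Cb^2\log^3n.$$

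*Proof.* By symmetry, assume $A\subset[1,n+b]$. Let $h=\min(n,\ b+2+\lceil4E\rceil)$. We claim that $|A\cap(n-h,n+b]|\le h$. If $h=n$, this holds because $p\le n$. Otherwise sparseness bounds the left side by $(h+b)/2+1+2E\le h$.

We can therefore move the elements of $A$ exceeding $n$, one at a time, to unoccupied positions in $(n-h,n]$. There are at most $b$ moves, each over a distance at most $\delta=h+b\le Cb\log^2n$.

A move from $x$ to $x'$ changes $V$ by at most $\delta\log n$. It changes $\log\Delta$ by at most
$$\sum_a\left|\log\frac{|x-a|}{|x'-a|}\right|\le\delta\sum_a\left(\frac1{|x-a|}+\frac1{|x'-a|}\right)\le4\delta(1+\log n),$$
where $a$ runs over the other $p-1$ elements. The final set lies in $[n]$, so its energy is at least $\mathcal E(I)$. ∎

Call a window $W$ *$b$-uneven* if $|I\cap W|$ and $|I\cap(W-b)|$ differ by at least two. Let $G_b$ be the total weight of the $b$-uneven windows.

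**Lemma 4.4.** *For $1\le b\le n$ we have $G_b\le Cb^2\log^3n$.*

*Proof.* List the multiset union of $I$ and $I+b$ as $z_1\le\dots\le z_{2p}$, and put
$$A=\{z_1,z_3,\dots,z_{2p-1}\},\qquad B=\{z_2,z_4,\dots,z_{2p}\}.$$
No value occurs more than twice in the list, so $A$ and $B$ are $p$-subsets of $[1,n+b]$. For every interval $W$, the numbers $|A\cap W|$ and $|B\cap W|$ differ by at most one, and their sum is $|I\cap W|+|(I+b)\cap W|$. It follows that $A$ and $B$ are sparse, and that
$$|A\cap W|^2+|B\cap W|^2\le|I\cap W|^2+|(I+b)\cap W|^2.$$
If $W$ is $b$-uneven, the two sides differ by at least $2$.

By Lemma 4.1, every $p$-set $X\subset\mathbb Z$ of diameter at most $2n$ satisfies
$$-2\log\Delta(X)=-p(p-1)\log(2n)+\sum_Wc_{|W|}\bigl(|X\cap W|^2-|X\cap W|\bigr).$$
The terms of $\mathcal E$ that are linear in the indicator function of $X$ have the same total for $A,B$ as for $I,I+b$. Hence
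$$\mathcal E(A)+\mathcal E(B)\le\mathcal E(I)+\mathcal E(I+b)-2G_b.$$
Applying Lemma 4.3 to $A$ and $B$ gives
$$2G_b\le\mathcal E(I+b)-\mathcal E(I)+Cb^2\log^3n.$$
The same construction with $I-b$ in place of $I+b$ gives
$$0\le\mathcal E(I-b)-\mathcal E(I)+Cb^2\log^3n.$$
Add these two inequalities and use (4.1). ∎

**Theorem 4.5.** *For all $p\le q$ and $1\le L\le n$, at most $CL^6\log^3n$ of the $n-L+1$ factors of length $L$ in an optimal $(p,q)$-clan fail to be balanced.*

*Proof.* Alternating words are balanced, so by Proposition 4.2 we may assume $q\ge p+2$. A factor of length $L$ that is not balanced contains a $b$-uneven window $W$ with $1\le b<L$ and $|W|<L$. Each such window has weight at least $L^{-2}$. By Lemma 4.4, the number of these pairs $(W,b)$ is at most
$$L^2\sum_{b<L}G_b\le CL^5\log^3n.$$
Each window lies in at most $L$ factors of length $L$. ∎
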